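# A short proof of the splitting theorem for minimal graphs of linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Gama, Mari and Rigoli proved a splitting theorem for manifolds with Ric ≥ 0 that carry a non-constant minimal graph of one-sided linear growth. We replace the analysis in their proof by one application of the maximum principle. It shows that the Lipschitz constant of the solution equals its slope at infinity, so every tangent cone at infinity contains a line. The complete proof is in Sections 2–4. An appendix, not used in that proof, removes their additional curvature hypothesis.

## 1. Introduction

Throughout, $(M,\sigma)$ is a complete connected Riemannian manifold of dimension $m\ge2$ with $\mathrm{Ric}\ge0$. Fix $o\in M$, and put $r=d(o,\cdot)$ and $B_R=\{r\le R\}$. Let $u\in C^\infty(M)$ solve the minimal surface equation
$$\operatorname{div}X=0,\qquad X=\frac{Du}{W},\qquad W=\sqrt{1+|Du|^2}.$$
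We subtract a constant so that $u(o)=0$. We say that $u$ has *at most linear growth on one side* if, up to a change of sign, $u\ge-C_0(1+r)$ for some $C_0>0$.

The condition $\mathrm{Ric}^{(m-2)}(Dr)\ge-\kappa^2/(1+r^2)$ means that, outside $\{o\}\cup\operatorname{cut}(o)$,
$$\sum_{j=1}^{m-2}\mathrm{Sec}(Dr\wedge e_j)\ge-\frac{(m-2)\kappa^2}{1+r^2}\quad\text{for all orthonormal }e_1,\dots,e_{m-2}\perp Dr.\tag{C}$$

**Theorem 1** ([CGMR, Theorem 6]). *Suppose that $u$ is non-constant.*

*(i) If $M$ is parabolic, then $M=N\times\mathbb R$ isometrically, with $N$ complete and $\mathrm{Ric}_N\ge0$, and $u$ is an affine function of the $\mathbb R$-coordinate alone.*

*(ii) If $M$ is non-parabolic, (C) holds for some $\kappa\ge0$, and $u$ has at most linear growth on one side, then every tangent cone at infinity of $M$ splits off a line.*

### Earlier results

In $\mathbb R^m$, solutions with at most linear growth on one side are affine, by Moser's theorem and [BDM]. The analogue of (ii) for harmonic functions is due to Cheeger, Colding and Minicozzi [CCM]. Minimal graphs over manifolds of Euclidean volume growth were treated by Ding, Jost and Xin [DJX], under quadratic curvature decay, and then by Ding [D1].

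The only previous proof of (ii) that I know is the one in [CGMR]. It has three stages:

1. A refinement of Korevaar's local estimate [K] bounds $|Du|$.
2. Gaussian heat kernel bounds yield asymptotic mean value theorems for $|Du|^2$ and $R^2|D^2u|^2$.
3. Sobolev convergence and the Bochner inequality on RCD spaces produce a function with vanishing Hessian on the cone, to which a splitting theorem is applied.

Ding [D2] later removed (C) when the growth constant is small, relying on [CGMR] for stages 2 and 3. The recent local estimates of Li and Xu [LX] assume a Hessian comparison for $r$.

### What is new

We replace all three stages, apart from the final appeal to a splitting theorem, by the following identity.

**Theorem 2.** *If (C) holds, then, with values in $[0,\infty]$,*
$$\sup_M|Du|=\lim_{R\to\infty}\frac{\max_{B_R}u}{R}=\lim_{R\to\infty}\frac{\max_{B_R}(-u)}{R}.$$

The proof uses an exponential barrier, as in Hopf's lemma and in [K, CGMR]. The new point is to compare the barrier with $1/W-\inf_M(1/W)$ rather than with $1/W$. Any uniform gain, however small, then contradicts the definition of the infimum. This gives boundedness and the sharp bound at once.

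No heat kernel, Harnack inequality, integral estimate or calculus on limit spaces is needed for (ii). We pass from Theorem 2 to a line by a metric argument used for $\infty$-harmonic functions in [AMMP]. Part (i) follows the classical area-growth argument, as in [CGMR].

Besides textbook Riemannian geometry, we use two classical results. Versions of both are also used in [CGMR].

- **Splitting** [CC, Theorem 6.64]. If a pointed Gromov–Hausdorff limit of complete $m$-manifolds with $\mathrm{Ric}\ge0$ contains a line, then it splits isometrically as $Y'\times\mathbb R$.
- **Parabolicity**, for (i) only. A complete manifold with $\int^\infty R\,|B_R|^{-1}dR=\infty$ is parabolic. The converse holds if $\mathrm{Ric}\ge0$ (Varopoulos, Li–Yau). See [G, LY].

## 2. Preliminaries

Let $g=\sigma+du^2$ be the graph metric, with gradient $\nabla$, Laplacian $\Delta_g$ and volume element $W\,dx$. Put $\Theta=1/W$. The second fundamental form of the graph is $\mathrm{II}=D^2u/W$. We use the standard formulas for a minimal graph:
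$$\Delta_g\phi=\operatorname{tr}_\sigma D^2\phi-D^2\phi(X,X),\qquad |\nabla\phi|_g^2=|D\phi|^2-\langle X,D\phi\rangle^2\ge\frac{|D\phi|^2}{W^2},\tag{1}$$
$$\Delta_gu=0,\qquad \Delta_g\Theta=-\big(|\mathrm{II}|_g^2+\mathrm{Ric}(X,X)\big)\Theta\le0.\tag{2}$$
The last one is the Jacobi equation for vertical translations.

Condition (C) enters only through the following comparison lemma, which also handles the cut locus.

**Lemma 3.** *Assume (C), and put $\Lambda=m+(m-2)\kappa^2$. Near each $y\in M$ there is a smooth function $\rho\ge r^2$ such that, at $y$,*
$$\rho=r^2,\qquad |D\rho|=2r,\qquad \Delta_g\rho\le2\Lambda.$$

*Proof.* Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $o$ to $y$, of speed $\ell=r(y)$. For $v\in T_yM$, let $v_s$ be its parallel transport to $\gamma(s)$. For small $v$, define
$$\rho(\exp_yv)=\int_0^1\big|\partial_s\exp_{\gamma(s)}(s\,v_s)\big|^2ds.$$
This is the energy of a curve from $o$ to $\exp_yv$. Hence $\rho\ge r^2$, with equality at $y$. The first and second variation formulas give, at $y$,
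$$D\rho=2\gamma'(1),\qquad D^2\rho(v,v)=2|v|^2-2\int_0^1s^2\langle \mathrm{Rm}(v_s,\gamma')\gamma',v_s\rangle\,ds.$$
Write $X_s$ for the parallel transport of $X(y)$. By (1),
$$\Delta_g\rho(y)\le2m-2\int_0^1s^2Q\,ds,\qquad Q=\mathrm{Ric}(\gamma',\gamma')-\langle \mathrm{Rm}(X_s,\gamma')\gamma',X_s\rangle .$$

If $y=o$, then $Q=0$. Otherwise, write the component of $X_s$ orthogonal to $\gamma'$ as $\tau e$, where $e\perp\gamma'$ is a unit vector and $0\le\tau\le1$. Then
$$Q=(1-\tau^2)\,\mathrm{Ric}(\gamma',\gamma')+\tau^2\big[\mathrm{Ric}(\gamma',\gamma')-\langle \mathrm{Rm}(e,\gamma')\gamma',e\rangle\big].$$
The first term is non-negative. For $0<s<1$, the point $\gamma(s)$ lies outside $\{o\}\cup\operatorname{cut}(o)$, and the bracket is $\ell^2$ times a sum as in (C). Therefore
$$s^2Q\ge-(m-2)\kappa^2\frac{s^2\ell^2}{1+s^2\ell^2}\ge-(m-2)\kappa^2.\qquad\blacksquare$$

## 3. Proof of Theorem 2

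Clearly $\max_{B_R}(\pm u)\le R\sup|Du|$. Since $-u$ is also a solution, it suffices to prove
$$\sup_M|Du|\le a:=\liminf_{R\to\infty}\frac{\max_{B_R}(-u)}{R}.$$
Suppose this fails. Then $0\le a<\infty$, and $\sup|Du|>a+4\delta$ for some $\delta>0$. Put
$$b=a+3\delta,\qquad \theta=\inf_M\Theta,\qquad \theta_1=\big(1+(b+\delta)^2\big)^{-1/2},$$
so that $0\le\theta<\theta_1$. Fix
$$K>\frac{b^2\Lambda}{\delta^3\theta_1^2},\qquad \varepsilon=(\theta_1-\theta)e^{-Kb}>0.$$

There are arbitrarily large $R$ with $u\ge-(a+\delta)R$ on $B_R$. For such $R$, define
$$h=\frac uR+\sqrt{\delta^2+\frac{b^2r^2}{R^2}},\qquad F=\Theta-\varepsilon e^{-Kh}.$$
Then $h\ge-b$ on $B_R$, and $h\ge2\delta$ where $r=R$. Let $y$ be a minimum point of $F$ on $B_R$.

**Claim.** *Either $r(y)=R$ or $\Theta(y)\ge\theta_1$.*

Otherwise $r(y)<R$ and $|Du(y)|>b+\delta$. Replace $r^2$ by the function $\rho$ of Lemma 3 in the definitions of $h$ and $F$, and call the results $\tilde h$ and $\tilde F$. Then $\tilde F\ge F$ near $y$, with equality at $y$. So the smooth function $\tilde F$ has a local minimum at $y$.

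At $y$, the square root in $\tilde h$ has $\sigma$-gradient of length at most $b/R$. The function $p\mapsto(p-b)/\sqrt{1+p^2}$ increases on $[0,\infty)$, so (1) gives
$$|\nabla\tilde h|_g\ge\frac{|Du|-b}{RW}\ge\frac{\delta\theta_1}{R}\quad\text{at }y.$$
The equation $\Delta_gu=0$, concavity of the square root and Lemma 3 give
$$\Delta_g\tilde h\le\frac{b^2\Lambda}{\delta R^2}\quad\text{at }y.$$
By (2) and the choice of $K$,
$$\Delta_g\tilde F=\Delta_g\Theta-\varepsilon Ke^{-K\tilde h}\big(K|\nabla\tilde h|_g^2-\Delta_g\tilde h\big)<0\quad\text{at }y.$$
This is impossible at a local minimum, which proves the claim.

If $r(y)=R$, then $F(y)\ge\theta-\varepsilon e^{-2K\delta}$. If $\Theta(y)\ge\theta_1$, then $F(y)\ge\theta_1-\varepsilon e^{Kb}=\theta$. In both cases,
$$\Theta\ge\theta+\varepsilon\big(e^{-Kh}-e^{-2K\delta}\big)\quad\text{on }B_R.$$
Now fix $x\in M$ and let $R\to\infty$ through the admissible radii. The constants $K$ and $\varepsilon$ do not depend on $R$, and $h(x)\to\delta$. Hence
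$$\Theta(x)\ge\theta+\varepsilon\big(e^{-K\delta}-e^{-2K\delta}\big)\quad\text{for every }x\in M.$$
This contradicts $\theta=\inf_M\Theta$. $\blacksquare$

## 4. Proof of Theorem 1

**Part (ii).** By Theorem 2 and the growth assumption, $L=\sup|Du|$ is finite. It is positive because $u$ is non-constant. Thus Theorem 2 gives
$$0<L<\infty,\qquad \operatorname{osc}_{B_R}u=(2L+o(1))R\quad\text{as }R\to\infty.\tag{3}$$

Let $(Y,d_Y,y_0)$ be a pointed Gromov–Hausdorff limit of $(M,\lambda_n^{-1}d,p)$, where $p\in M$ and $\lambda_n\to\infty$. It is a proper geodesic space. Fix $T>0$, and let $x_n^+$ and $x_n^-$ be a maximum and a minimum point of $u$ on $B_{T\lambda_n}$. By (3),
$$d(p,x_n^\pm)\le T\lambda_n+r(p),\qquad d(x_n^+,x_n^-)\ge\frac{u(x_n^+)-u(x_n^-)}{L}=(2T+o(1))\lambda_n.$$
Along a subsequence, $x_n^\pm$ converge to points $y^\pm\in Y$ with $d_Y(y_0,y^\pm)\le T$ and $d_Y(y^+,y^-)\ge2T$. Shortest paths from $y^-$ to $y_0$ and from $y_0$ to $y^+$ therefore form a minimizing segment of length $2T$ with midpoint $y_0$.

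Letting $T\to\infty$, the Arzelà–Ascoli theorem gives a line in $Y$. By the splitting theorem, $Y$ splits off a line.

**Part (i).** For $R,T>0$, let $u_T=\max\{-T,\min\{u,T\}\}$ and $\eta=\min\{1,(2-r/R)_+\}$. Testing $\operatorname{div}X=0$ with $\eta u_T$ gives
$$\int_{\{|u|<T\}}\eta\,\frac{|Du|^2}{W}\,dx=-\int u_T\langle X,D\eta\rangle\,dx\le\frac TR|B_{2R}|.$$
Since $W\le1+|Du|^2/W$, we obtain
$$\operatorname{vol}_g\big(B_R\cap\{|u|<T\}\big)\le(1+T/R)\,|B_{2R}|.\tag{4}$$

The metric $g\ge\sigma$ is complete. Its open ball of radius $R$ about $o$ lies in $B_R\cap\{|u|<R\}$, so it has volume at most $2|B_{2R}|$. Applying the parabolicity criterion first to $\sigma$ and then to $g$ shows that $(M,g)$ is parabolic.

The positive superharmonic function $\Theta$ is therefore constant, and (2) gives $D^2u=0$. So $Du$ is a non-zero parallel field. The flow of $Du/|Du|$ is an isometry $N\times\mathbb R\to M$, where $N=u^{-1}(0)$, and in these coordinates $u(y,s)=|Du|\,s$. The factor $N$ is complete and has $\mathrm{Ric}_N\ge0$. $\blacksquare$

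This completes the proof of the main theorem.

---

## Appendix. Removing condition (C)

Nothing above depends on this appendix. With less elementary tools, we prove the statement posed as Conjecture 3 in [CGMR]. I know of no earlier proof of it.

**Theorem A.** *Assume only $\mathrm{Ric}\ge0$. If $u$ is non-constant and has at most linear growth on one side, then every tangent cone at infinity of $M$ splits off a line.*

By Section 4, it suffices to prove (3). We use Bishop–Gromov comparison, elliptic regularity, and two facts about complete $n$-manifolds with $\mathrm{Ric}\ge0$ (see [SC]).

- **(S)** If $n\ge3$, $\mathbb B$ is a ball of radius $3$, and $\phi\in H_0^1(\mathbb B)$, then $\|\phi\|_{2n/(n-2)}\le C(n)\|\phi\|_{H^1}$ for the normalized volume of $\mathbb B$.
- **(H)** Suppose $f\ge0$ and $\operatorname{div}(A\,Df)\le0$ everywhere, with $A$ symmetric and $\alpha^{-1}\le A\le\alpha$. Then $|B_R|^{-1}\int_{B_R}f^p\le C\inf_{B_R}f^p$ for all $R$, where $p\in(0,1]$ and $C$ depend only on $n$ and $\alpha$.

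Identify $(M,g)$ with the graph $\Sigma\subset P=M\times\mathbb R$, and put $\Sigma_t=\{r<t,\ |u|<t\}$. In Steps 1–3, the volume measures of $\Sigma$ and $P$ are both divided by $|B_1|$, and $\mu$ denotes the resulting measure on $\Sigma$. Bars denote derivatives in $P$.

### Step 1. A Faber–Krahn inequality

*For Lipschitz $f$ with compact support in $\Sigma_1$,*
$$\|f\|_2\le C(m)\,\mu(\{f\ne0\})^{1/m}\big(\|f\|_2+\|\nabla f\|_2\big).\tag{5}$$

The subject of the recent preprint [MS] suggested looking for such an inequality. I use no result from it and have not compared the proofs, so I claim no priority for (5). The argument applies Reilly's identity [R] on both sides of $\Sigma$.

Let $P_\pm$ be the two sides, with outward unit normals $n_\pm$. The unit field $(-X,\Theta)$ on $P$ is divergence-free and normal to $\Sigma$. The divergence theorem therefore gives
$$\int_\Sigma G\le\int_{P_\pm}|\bar\nabla G|\qquad\text{for }0\le G\in W^{1,1}(P_\pm).\tag{6}$$
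In particular, $\|\phi\|_{L^2(\Sigma)}\le\|\phi\|_{H^1(P)}$.

First let $f$ be smooth. By the Riesz theorem, there is $w\in H^1(P)$ such that
$$\int_P\big(\langle\bar\nabla w,\bar\nabla\phi\rangle+w\phi\big)=\int_\Sigma f\phi\qquad\text{for all }\phi\in H^1(P).$$
By regularity for transmission problems with smooth data [McL, Chapter 4], $w$ is continuous and is smooth up to $\Sigma$ on each side. It satisfies $\bar\Delta w=w$ off $\Sigma$, and $w_{n_+}+w_{n_-}=f$ on $\Sigma$. With $w_\pm=w|_{P_\pm}$, put
$$E=\|w\|_{H^1}^2=\int_\Sigma fw,\qquad J^2=\int_{P\setminus\Sigma}|\bar\nabla^2w|^2,\qquad S^2=\int_\Sigma\big(|\bar\nabla w_+|^2+|\bar\nabla w_-|^2\big).$$
Then $E\le\|f\|_2^2$ and $\|f\|_2\le2S$.

On each side, let $Z=\bar\nabla_{\bar\nabla w}\bar\nabla w-(\bar\Delta w)\bar\nabla w$. Bochner's formula gives $\operatorname{div}Z\ge|\bar\nabla^2w|^2-w^2$. Since $\Sigma$ is minimal, for $n=n_\pm$ we have
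$$\langle Z,n\rangle=\langle\nabla w_n,\nabla w\rangle-\langle\bar\nabla_{\nabla w}n,\nabla w\rangle-w_n\Delta_gw\quad\text{on }\Sigma.$$
The tangential gradient $\nabla w$ is the same on both sides, so the middle terms cancel when the two sides are added. The sum is $\langle\nabla f,\nabla w\rangle-f\Delta_gw$, whose integral is $2\int_\Sigma\langle\nabla f,\nabla w\rangle$.

Take a cutoff $0\le\chi\le1$ on $P$ that equals $1$ on $\operatorname{supp}f$ and has $|\bar\nabla\chi|\le s<1$. Integrating $\operatorname{div}(\chi^2Z)$ over both sides and using Young's inequality gives
$$(1-s)\int_{P\setminus\Sigma}\chi^2|\bar\nabla^2w|^2\le(1+2s)E+2\int_\Sigma\langle\nabla f,\nabla w\rangle.$$
Let $\chi\to1$ and $s\to0$. Then $J<\infty$, and (6) with $G=|\bar\nabla w|^2$ gives $S^2\le2\sqrt E\,J$. Moreover,
$$J^2\le E+2S\|\nabla f\|_2\le2S\big(\|f\|_2+\|\nabla f\|_2\big).$$
Combining these inequalities,
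$$\|f\|_2^3\le8S^3\le64\,E\,\big(\|f\|_2+\|\nabla f\|_2\big).$$

To estimate $E$, put $q=2m/(m-1)$. Let $\phi$ be $w$ times a $1$-Lipschitz cutoff that equals $1$ on $B_1\times[-1,1]$ and is supported in the ball of radius $3$ about $(o,0)$. The volume of that ball is comparable to $|B_1|$. By (6), and by (S) in dimension $m+1$, where the Sobolev exponent is $2(q-1)$,
$$\int_\Sigma|\phi|^q\le q\,\|\phi\|_{L^{2(q-1)}(P)}^{q-1}\|\bar\nabla\phi\|_{L^2(P)}\le CE^{q/2}.$$
Since $E=\int_\Sigma f\phi$, Hölder's inequality gives $E\le C\|f\|_{2m/(m+1)}^2$. Thus
$$\|f\|_2^3\le C\|f\|_{2m/(m+1)}^2\big(\|f\|_2+\|\nabla f\|_2\big).$$
This extends to Lipschitz $f$ by approximation. Now (5) follows from $\|f\|_{2m/(m+1)}^2\le\mu(\{f\ne0\})^{1/m}\|f\|_2^2$.

### Step 2. De Giorgi iteration

Let $v=\log W\ge0$. By (2), $\Delta_gv\ge|\nabla v|^2$. For $k>0$, put
$$k_j=k(1-2^{-j}),\qquad t_j=\tfrac12+2^{-j-1},\qquad I_j=\int_{\Sigma_{t_j}}(v-k_j)_+^2.$$
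Take $f=\eta\,(v-k_{j+1})_+$, where the cutoff $\eta$ equals $1$ on $\Sigma_{t_{j+1}}$, is supported in $\Sigma_{t_j}$, and has $|\nabla\eta|\le2^{j+3}$.

Subharmonicity gives $\|\nabla f\|_2^2\le\int(v-k_{j+1})_+^2|\nabla\eta|^2\le C4^jI_j$. Chebyshev's inequality gives $\mu(\{f\ne0\})\le4^{j+1}k^{-2}I_j$. By (5),
$$I_{j+1}\le C\,16^jk^{-4/m}I_j^{1+2/m}.$$
Hence $I_j\to0$ whenever $k^2\ge C'(m)I_0$. That is,
$$\sup_{\Sigma_{1/2}}v\le C(m)\|v\|_{L^2(\Sigma_1)}.\tag{7}$$

### Step 3. The gradient is bounded

We adapt the integral estimate of [BDM]. Suppose $u\ge-a$ on $B_3$, and let constants depend on $m$ and $a$. Put $U_t=\{r<t,\ u<t\}$. By (4), $\mu(U_3)\le C$. Testing $\Delta_gv\ge|\nabla v|^2$ with the square of $\min\{1,(3-\max\{r,u\})_+\}$ gives
$$\int_{U_2}|\nabla v|^2\le4\mu(U_3)\le C.$$

Let $\eta=\min\{1,(2-r)_+\}$ and $I=\int_{U_2}\eta^2v^2$. Testing $\Delta_gu=0$ with $(2-u)_+\eta^2v^2$ gives
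$$\int_{U_2}\eta^2v^2|\nabla u|^2=2\int_{U_2}(2-u)\big(\eta^2v\langle\nabla u,\nabla v\rangle+\eta v^2\langle\nabla u,\nabla\eta\rangle\big).$$
By (1), $|\nabla u|^2=1-W^{-2}$ and $|\langle\nabla u,\nabla\eta\rangle|=W^{-2}|\langle Du,D\eta\rangle|\le W^{-1}$. Also $v^2\le W$. Therefore $I\le C+C\sqrt I$, so $I\le C$. By (7), $W\le C(m,a)$ on $\Sigma_{1/2}$.

Now assume $u\ge-C_0(1+r)$. For $R\ge1$, apply this estimate to $u/R$ on $(M,R^{-2}\sigma)$, with $a=4C_0$. Rescaling leaves $W$ unchanged, so $W\le C(m,C_0)$ on $\Sigma_{R/2}$. Letting $R\to\infty$ gives $L=\sup|Du|<\infty$.

### Step 4. Proof of (3)

Now $W\Delta_g=\operatorname{div}\big(W(\mathrm{Id}-X\otimes X)D\,\cdot\big)$ is uniformly elliptic. Put $\theta=\inf\Theta=(1+L^2)^{-1/2}$. By (2) and (H), the mean of $(\Theta-\theta)^p$ over $B_R$ tends to $0$ as $R\to\infty$.

The field $\xi=X/(L\theta)$ is divergence-free and satisfies $|\xi|\le1$. The function
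$$z=L-\langle\xi,Du\rangle=\frac{(\theta^{-1}-\theta)-(\Theta^{-1}-\Theta)}{L\theta}$$
satisfies $0\le z\le C(\Theta-\theta)^p$, so its mean over $B_R$ also tends to $0$.

Fix $\epsilon>0$. The flow $\Phi_t$ of $\xi$ is complete, preserves volume, and maps $B_{\epsilon R}$ into $B_{(1+\epsilon)R}$ for $|t|\le R$. Averaging $u\circ\Phi_R-u\circ\Phi_{-R}$ over $B_{\epsilon R}$ gives
$$\operatorname{osc}_{B_{(1+\epsilon)R}}u\ge2LR-\frac{2R}{|B_{\epsilon R}|}\int_{B_{(1+\epsilon)R}}z\,dx=2LR-o(R),$$
where the last step uses Bishop–Gromov. Since $\epsilon$ is arbitrary and $\operatorname{osc}_{B_R}u\le2LR$, this proves (3) and Theorem A. $\blacksquare$
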